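\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\counterwithout{subsection}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\Se}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\wP}{\widehat P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\ATam}{ATam}
\DeclareMathOperator{\CTam}{CTam}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rt}{rt}
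\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Green mutation posets of cyclic quivers]{Green mutation posets of cyclic quivers are fractionally Calabi--Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the derived category of the green mutation poset of an oriented $n$-cycle, also known as the affine Tamari lattice. It is that of the product of a Tamari lattice with an explicit poset on $3n-2$ elements. We deduce that this category is fractionally Calabi--Yau and that its Coxeter polynomial is given by the Milnor--Orlik formula, as predicted by Chapoton. The product decomposition holds for the poset of torsion classes of every cyclic Nakayama algebra whose indecomposable projectives have length at least $n-1$. The main idea is to embed these posets in a common larger one, where a tilting module equips each of them with a flip-flop decomposition.
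\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The clusters of a cluster algebra of finite type are partially ordered by green mutation. The order depends on the initial quiver, and it is the poset of torsion classes of the corresponding cluster-tilted algebra \cite{AIR,GM}. Dynkin quivers give the Cambrian lattices, among which are the Tamari lattices $\Tam_m$, of cardinality $\frac1{m+1}\binom{2m}m$.

For Dynkin quivers, much is known about the derived categories of these posets. Ladkani \cite{Lad1,Lad2} proved that reflecting the quiver changes the poset by a \emph{flip-flop}, an operation which preserves the derived category. Goguet \cite{Gog} extended this to all 1-APR tilts. He cuts the poset of torsion classes in two, according to whether a class contains a given simple projective module, and compares the pieces inside a larger poset. In another direction, Rognerud \cite{Rog} proved that Tamari lattices are \emph{fractionally Calabi--Yau}, meaning that a power of the Serre functor $\Se$ is a shift. Kleinau \cite{Kle} did the same for all Cambrian lattices.

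Chapoton \cite{Cha} places such results in a general programme. To certain families of posets he attaches \emph{Weights}, that is, systems of degrees of quasi-homogeneous singularities. This leads to three predictions about the posets. They should be fractionally Calabi--Yau, their Coxeter polynomials should be given by the Milnor--Orlik formula, and a factorisation of the Weight should reflect a derived equivalence with a product of posets. One of his families consists of the green mutation posets of the oriented cycles $Q_n$. These are the \emph{affine Tamari lattices} $\ATam_n$ of Barkley and Defant \cite{BD}. Their elements are the clusters of type $D_n$, but for $n\geq3$ they are not derived equivalent to the Cambrian lattices of this type (Remark~\ref{rem:cambrian}), so the results above do not apply to them.

In this paper we prove the three predictions for this family. Write $A_m$ for the chain $1<\dots<m$, and consider the subposet
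\[E_n=\{(\varepsilon,j)\in\{0,1\}\times A_{2n-1}\mid \varepsilon=1\text{ or $j$ is even}\},\]
which has $3n-2$ elements.

\begin{theorem}\label{intro:product}
The posets $\ATam_n$ and $E_n\times\Tam_{n-1}$ are derived equivalent over every field.
\end{theorem}

\begin{theorem}\label{intro:CY}
The Serre functor of $\ATam_n$ satisfies $\Se^{6n}\simeq[(n-1)(3n+2)]$. The Coxeter polynomial of $\ATam_n$ is the one prescribed by the Weight
\[(2,n;3n)\times(2,3,\dots,n-1;2n).\]
\end{theorem}

Chapoton also expects each derived category in his programme to be the Fukaya--Seidel category of a singularity. We do not prove this geometric statement.

Let us describe the method. Let $\Lambda$ be any Nakayama quotient of the path algebra of $Q_n$ whose indecomposable projectives have length at least $n-1$. If all lengths equal $n-1$, then $\tors\Lambda=\ATam_n$. If all are at least $n$, we get the \emph{cyclic Tamari lattice} $\CTam_n$ of \cite{BD}. For $n\geq3$ there is no simple projective module, but the following construction resembles that of \cite{Gog}. We embed $\tors\Lambda$ in $\CTam_n$, and we cut both posets in two according to whether a torsion class contains \emph{some} non-zero projective. The upper parts coincide, and the lower parts are related by an inclusion $\iota:X_\Lambda\to X$. This cut is not in general a flip-flop decomposition, but it becomes one after tilting.

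\begin{theorem}\label{intro:flipflop}
The poset $\tors\Lambda$ is derived equivalent to the two posets $(X_\Lambda\sqcup X,\leq^\iota_+)$ and $(X_\Lambda\sqcup X,\leq^\iota_-)$ of the flip-flop defined by $\iota$.
\end{theorem}

It remains to understand $X$, which is a poset of periodic forests. Up to a shift, the square of its Serre functor rotates the forests. The trees form $n$ disjoint copies of $\Tam_{n-1}$ in $X$, and the Serre translates of one copy yield a derived equivalence between $X$ and $A_{2n-1}\times\Tam_{n-1}$ which is compatible with $\iota$. Building a tilting object from consecutive Serre translates is an idea of Ladkani \cite{Lad3}. The closest earlier uses of it are those of Xing \cite{Xing} and Pan \cite{Pan}. In particular, Pan proves that the lattice of paths in an $a\times b$ rectangle, for coprime $a$ and $b$, is derived equivalent to the product of a chain with a lattice of rational Dyck paths. Our posets are different and we must keep track of $\iota$, so we give a direct proof.

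Sections 1 to 3 contain preliminaries. In sections 4 and 5 we compare the two halves of $\CTam_n$ and prove Theorem~\ref{intro:flipflop}. In sections 6 and 7 we study $X$ and prove Theorem~\ref{intro:product}, together with its analogue for every $\Lambda$. Sections 8 and 9 prove the two parts of Theorem~\ref{intro:CY}.

\section*{Conventions}

We fix a field $\kk$ and an integer $n\geq2$, and $D$ denotes $\kk$-duality. Posets are finite. A module over a poset $Z$ is a covariant functor from $Z$ to finite dimensional vector spaces, and $\D(Z)$ is the bounded derived category of such modules. We write $\Hom^*(M,N)=\bigoplus_i\Hom(M,N[i])$.

For a convex subset $K\subseteq Z$, the module $\kk_K$ has value $\kk$ on $K$ and $0$ elsewhere, with identity maps inside $K$. The simple, projective and injective modules at $z$ are $s_z=\kk_{\{z\}}$, $P_z=\kk_{\{w\geq z\}}$ and $I_z=\kk_{\{w\leq z\}}$. On complexes of projectives, $\Se$ replaces each $P_z$ by $I_z$ and each inclusion $P_{z'}\to P_z$ by the projection $I_{z'}\to I_z$. On a product of posets we have $\Se(M\boxtimes N)\simeq\Se M\boxtimes\Se N$.

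We identify subsets of $\Z/n$ with $n$-periodic subsets of $\Z$. Their cardinalities are counted in $\Z/n$.

\numberwithin{theorem}{subsection}

\section{Preliminaries}

\subsection{Derived categories of posets and flip-flop}

We use the tilting theorem in the following form \cite{Kel}. If $T\in\D(Z)$ satisfies $\Hom(T,T[i])=0$ for $i\neq0$, then the inclusion of $\add T$ extends to a triangle equivalence $\mathcal K^{\mathrm b}(\add T)\simeq\thick T$.

\begin{lemma}\label{lem:subposet}
For $Z'\subseteq Z$, set $\mathcal P(Z')=\thick(P_z\mid z\in Z')\subseteq\D(Z)$. Then $\mathcal P(Z')\simeq\D(Z')$, and
\[\mathcal P(Z')=\{M\mid \Hom^*(M,s_z)=0\text{ for all }z\notin Z'\}.\]
\end{lemma}

\begin{proof}
The first claim is the tilting theorem. The second holds because $P_z$ occurs in the minimal projective resolution of $M$ if and only if $\Hom^*(M,s_z)\neq0$.
\end{proof}

If $Z'$ is an upper set, then $\mathcal P(Z')$ is also generated by the $s_z$ with $z\in Z'$. The next criterion is essentially taken from \cite{Rog}.

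\begin{lemma}\label{lem:criterion}
Assume that $Z$ has a greatest element. If $\Se^mM\simeq M[\ell]$ for all indecomposable projective modules $M$, or for all simple modules $M$, then $\Se^m\simeq[\ell]$.
\end{lemma}

\begin{proof}
The object $P_z$ is determined by the graded spaces $\Hom^*(P_z,s_w)$, so the second hypothesis implies the first. The functor $\Se^m[-\ell]$ is given by a complex of bimodules and fixes every $P_z$. Hence it is the twist by an automorphism of the incidence algebra which fixes the idempotents. This automorphism rescales each relation $z\leq z'$ by a scalar $\lambda(z,z')$, multiplicatively. If $\hat1$ is the greatest element, then $\lambda(z,z')=\lambda(z,\hat1)/\lambda(z',\hat1)$, so the automorphism is inner.
\end{proof}

\begin{theorem}[\cite{Rog}]
On $\D(\Tam_m)$ we have $\Se^{2m+2}\simeq[m(m-1)]$.
\end{theorem}

It is classical that $\Se^{m+1}\simeq[m-1]$ on $\D(A_m)$. Lemma~\ref{lem:criterion} therefore gives the following.

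\begin{corollary}\label{cor:chainTam}
On $\D(A_{2n-1}\times\Tam_{n-1})$ we have $\Se^{2n}\simeq[n(n-1)]$.
\end{corollary}

Finally we recall flip-flops. Let $f:W'\to W$ be order-preserving. The order $\leq^f_+$ on $W'\sqcup W$ is obtained from the given orders by adding the relations $w'<w$ for $f(w')\leq w$. The order $\leq^f_-$ is obtained by adding instead the relations $w<w'$ for $w\leq f(w')$.

\begin{theorem}[{\cite[Corollary~1.3]{Lad1}}]\label{thm:Ladkani}
The posets $(W'\sqcup W,\leq^f_+)$ and $(W'\sqcup W,\leq^f_-)$ are derived equivalent.
\end{theorem}

\subsection{Periodic forests}

By \cite{HT}, the lattice $\Tam_m$ is the set of maps $t:A_m\to A_m$ such that $t(i)\geq i$ and such that $i\leq j\leq t(i)$ implies $t(j)\leq t(i)$, ordered pointwise. We need a periodic version.

\begin{definition}
Let $\CTam_n$ be the set of maps $x:\Z\to\Z\cup\{\infty\}$ such that $x(i)\geq i$, $x(i+n)=x(i)+n$, and
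\begin{equation}\label{eq:nested}
i\leq j\leq x(i)\implies x(j)\leq x(i),
\end{equation}
ordered pointwise. Let $X$ be the lower set of maps with finite values, and let $X^+$ be its complement.
\end{definition}

Taking $j=i+n$ in \eqref{eq:nested} shows that a finite value satisfies $x(i)\leq i+n-1$.

Let $x\in X$. We call $i$ an \emph{ancestor} of $j$ if $i<j\leq x(i)$. This relation is transitive, and each integer has finitely many ancestors. A \emph{root} is an integer with no ancestor, and $\rt(x)\neq\emptyset$ is the set of roots. The \emph{parent} $p_x(j)$ is the largest ancestor of $j$, with $p_x(j)=-\infty$ for a root. By \eqref{eq:nested},
\begin{equation}\label{eq:next}
\text{every ancestor of $x(j)+1$ is an ancestor of $j$.}
\end{equation}
In particular, if $r$ is a root then $x(r)+1$ is the next root.

\begin{lemma}\label{lem:parents}
For $x,z\in X$, we have $x\leq z$ if and only if $p_x\leq p_z$ pointwise. In this case $\rt(z)\subseteq\rt(x)$.
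\end{lemma}

\begin{proof}
If $x\leq z$, then ancestors for $x$ are ancestors for $z$. The converse holds because, for $i\leq j$, we have $j\leq x(i)$ if and only if $p_x(m)\geq i$ for all $i<m\leq j$. Indeed, if $j>x(i)$ then $m=x(i)+1$ violates this condition by \eqref{eq:next}.
\end{proof}

The \emph{rotation} $\rho$ is the automorphism of $X$ given by $(\rho x)(i+1)=x(i)+1$. For $r\in\Z/n$ we set
\[Y_r=\{x\in X\mid x(r)=r+n-1\}=\{x\in X\mid \rt(x)=\{r\}\}.\]
The $Y_r$ are pairwise disjoint upper sets of $X$, and $\rho Y_r=Y_{r+1}$. Restriction to $\{r+1,\dots,r+n-1\}$ gives an isomorphism $Y_r\simeq\Tam_{n-1}$.

\subsection{Torsion classes of cyclic Nakayama algebras}

Let $\Lambda$ be a finite dimensional quotient of $\kk Q_n$ by paths of positive length. We label the simple modules by $\Z/n$ along the cycle. Let $\ell_i$ be the length of the projective cover of the simple $i$. \emph{We always assume that $\ell_i\geq n-1$ for all $i$.} We set
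\[J=\{r\in\{1,\dots,n\}\mid\ell_r=n-1\},\qquad X_\Lambda=X\setminus\bigcup_{r\in J}Y_r.\]
The indecomposable modules are the uniserial modules $M(i,j)=M(i+n,j+n)$ for $i<j\leq i+\ell_i$, with composition factors $i,\dots,j-1$ from top to socle. We put $M(i,i)=0$. The following description is known in other forms \cite{Ada,BD}.

\begin{proposition}\label{prop:tors}
The map $x\mapsto\mathcal T_x=\add\{M(i,j)\mid j\leq x(i)\}$ is an isomorphism from the subposet $X_\Lambda\cup X^+$ of $\CTam_n$ onto $\tors\Lambda$. The class $\mathcal T_x$ contains a non-zero projective if and only if $x\in X^+$.
\end{proposition}

\begin{proof}
An element $x\in\CTam_n$ lies in $X_\Lambda\cup X^+$ exactly when its finite values satisfy $x(i)<i+\ell_i$. For such an $x$, let $F$ be the direct sum of the modules $M(i,x(i)+1)$ with $x(i)$ finite, for $i$ modulo $n$. By \eqref{eq:nested}, no non-zero submodule of $M(i,x(i)+1)$ lies in $\mathcal T_x$, so $\Hom(\mathcal T_x,F)=0$. Every indecomposable outside $\mathcal T_x$ surjects onto a summand of $F$. Hence $\mathcal T_x={}^\perp F$ is a torsion class. Clearly $x\leq z$ if and only if $\mathcal T_x\subseteq\mathcal T_z$, and $\mathcal T_x$ contains the projective $M(i,i+\ell_i)$ if and only if $x(i)=\infty$.

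Conversely, let $\mathcal T$ be a torsion class. Put $x(i)=\infty$ if $M(i,i+\ell_i)\in\mathcal T$, and otherwise let $x(i)$ be the largest $j$ with $M(i,j)\in\mathcal T$. If we had $i<j\leq x(i)<x(j)$, then $M(i,x(i)+1)$ would be an extension of the modules $M(i,j)$ and $M(j,x(i)+1)$ of $\mathcal T$, which is impossible. So \eqref{eq:nested} holds and $\mathcal T=\mathcal T_x$.
\end{proof}

We write $\ATam_n$ for $\tors\Lambda$ when all $\ell_i$ equal $n-1$. For $n\geq3$ this $\Lambda$ is the cluster-tilted algebra of $Q_n$, so $\ATam_n$ is the green mutation poset of $Q_n$.

\section{Flip-flop up to tilting}

In this part and the next, $P_x$ and $I_x$ denote modules over $X$ when $x\in X$. We write $\wP_z$ for the projective module over $\CTam_n$ at $z$.

\subsection{Resolutions of the injective modules}

We use Koszul complexes of the kind that appear in \cite{IM,Rog,Got}. For $x\in X$ and $U\subseteq\Z/n$, define
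\[x_U(i)=\min\{j\in\Z\setminus U\mid p_x(j)<i\leq j\},\qquad\min\emptyset=\infty.\]
If $i\leq i'\leq j=x_U(i)<\infty$, then $p_x(j)<i'\leq j$, so $x_U(i')\leq j$. Hence $x_U\in\CTam_n$.

\begin{lemma}\label{lem:xU}\leavevmode
\begin{enumerate}
\item For $z\in\CTam_n$, we have $z\geq x_U$ if and only if $z(i)>x(i)$ for all $i\in U$.
\item For $z\in X$, we have $z\leq x_U$ if and only if $U$ contains
\[U_z=\{j\mid p_z(j+1)>p_x(j)\}.\]
\item If $\rt(x)\not\subseteq U$, then $x_U\in X$. If $\rt(x)\subseteq U$, then $x_U$ is infinite on $\rt(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p_x(j)<i<j$, then $j>x(i)$. So $x_U(i)>x(i)$ for $i\in U$, which gives one implication. Conversely, assume that $z>x$ on $U$ and that $z(i)<x_U(i)$ for some $i$. Let $j$ be the largest element of $[i,z(i)]$ with $p_x(j)<i$; note that $i$ is such an element. Since $j<x_U(i)$, we have $j\in U$. Therefore $x(j)+1\leq z(j)\leq z(i)$. But $p_x(x(j)+1)<i$ by \eqref{eq:next}, which contradicts the choice of $j$.

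(2) The inequality $z\leq x_U$ says that $z(i)\leq j$ whenever $j\notin U$ and $p_x(j)<i\leq j$. This means that $p_z(j+1)\leq p_x(j)$ for all $j\notin U$.

(3) Any root $j\geq i$ outside $U$ bounds $x_U(i)$. If $i$ is a root, then every $j$ with $p_x(j)<i\leq j$ is a root, since otherwise $p_x(j)$ would be an ancestor of $i$.
\end{proof}

Let $C_x$ be the complex with $\bigoplus_{|U|=m}\wP_{x_U}$ in degree $-m$. Its differential is the alternating sum of the inclusions $\wP_{x_U}\to\wP_{x_{U\setminus\{i\}}}$. Let $C'_x$ be the subcomplex indexed by the sets $U$ which do not contain $\rt(x)$.

\begin{corollary}\label{cor:resolution}
The complex $C_x$ resolves the module $\kk_{\{z\leq x\}}$ over $\CTam_n$. The restriction of $C'_x$ to $X$ is a projective resolution of $I_x$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:xU}(1), the value of $C_x$ at $z$ is the augmented chain complex of the simplex on $\{i\in\Z/n\mid z(i)>x(i)\}$. It is acyclic unless this set is empty. By Lemma~\ref{lem:xU}(3), the terms outside $C'_x$ vanish on $X$, and the others restrict to projectives.
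\end{proof}

\subsection{Comparison of the two halves and the flip-flop decomposition}

Let $\Ind:\D(X)\to\D(\CTam_n)$ be the left adjoint of restriction. It is fully faithful and sends $P_x$ to $\wP_x$. For a complex $M$ over $\CTam_n$, let $M^+$ be the subcomplex formed by its values on the upper set $X^+$. The functor $M\mapsto M^+$ is right adjoint to the inclusion of $\mathcal P(X^+)$. We set
\[G:\D(X)\to\mathcal P(X^+),\qquad G(M)=(\Ind M)^+.\]

For $x\in X$ and $V\subseteq\rt(x)$, let $x^V\in\CTam_n$ be equal to $\infty$ on $V$ and to $x$ elsewhere. The map $x\mapsto x^{\rt(x)}$ is a bijection $X\to X^+$ (compare \cite{Ada}). Its inverse replaces each infinite value $z(r)$ by $r'-1$, where $r'$ is the next integer with $z(r')=\infty$. We also set
\[F_x=\{z\in\CTam_n\mid z(i)>x(i)\iff i\in\rt(x)\}.\]
By Lemma~\ref{lem:xU}, this is the interval $[x_{\rt(x)},x^{\rt(x)}]$, and its elements are infinite exactly on $\rt(x)$.

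\begin{lemma}\label{lem:G}
Let $x\in X$.
\begin{enumerate}
\item We have $G(I_x)\simeq\kk_{F_x}[\,|\rt(x)|-1]$.
\item The module $G(P_x)$ has a projective resolution with one term $\wP_{x^V}$ in degree $1-|V|$ for each non-empty $V\subseteq\rt(x)$, and simplicial differential.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Corollary~\ref{cor:resolution}, $\Ind I_x\simeq C'_x$ and $C_x^+$ is acyclic. Thus $G(I_x)\simeq(C_x/C'_x)[-1]$. The value of $C_x/C'_x$ at $z$ has as basis the sets $U$ with $\rt(x)\subseteq U\subseteq\{i\mid z(i)>x(i)\}$, so it is acyclic unless $z\in F_x$. The only cohomology is therefore the quotient $\kk_{F_x}$ of $\wP_{x_{\rt(x)}}$, in degree $-|\rt(x)|$.

(2) The proposed complex vanishes at $z$ unless $z\geq x$. In that case its value is the chain complex of the simplex on $\{r\in\rt(x)\mid z(r)=\infty\}$. This set is non-empty exactly when $z\in X^+$. Indeed, if $z(j)=\infty$ and $r$ is the root of $x$ with $r\leq j\leq x(r)\leq z(r)$, then $z(r)=\infty$ by \eqref{eq:nested}.
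\end{proof}

\begin{proposition}\label{prop:G}
The functor $G$ is an equivalence.
\end{proposition}

\begin{proof}
We compute $\Hom^*(GP_w,GI_x)$ for $w,x\in X$ with Lemma~\ref{lem:G}. The term indexed by $V\subseteq\rt(w)$ contributes when $w^V\in F_x$. This means that $V=\rt(x)$ and that $w\leq x$ outside $\rt(x)$. In that case we also have $w(r)\leq x(r)$ for $r\in\rt(x)$, because $x(r)+1\in V$ is a root of $w$. Conversely, if $w\leq x$ then $V=\rt(x)$ contributes. So $\Hom^*(GP_w,GI_x)$ is $\kk$ in degree $0$ if $w\leq x$, and vanishes otherwise.

For $w\leq x$, the inclusion $GP_x\to GP_w$ lifts to the resolutions through the inclusions $\wP_{x^V}\to\wP_{w^V}$. The induced map $\Hom(GP_w,GI_x)\to\Hom(GP_x,GI_x)$ is the structure map of $\kk_{F_x}$ from $w^{\rt(x)}$ to $x^{\rt(x)}$, so it is bijective.

The functor $G$ is a derived tensor product between algebras of finite global dimension, so it has a right adjoint $G'$. We have shown that $G'GI_x\simeq I_x$. The unit $I_x\to G'GI_x$ is non-zero because $GI_x\neq0$, and it is then invertible because $\End(I_x)=\kk$. The $I_x$ generate $\D(X)$, so $G$ is fully faithful.

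Finally, each element of $X^+$ is the maximum of some $F_x$. By induction along the order, the image of $G$ contains $s_z$ for all $z\in X^+$.
\end{proof}

\begin{proposition}\label{prop:gluing}
Let $f:W'\to W$ be the inclusion of a subposet. Let $\Theta:\D(W)\to\D(X)$ be a triangle equivalence which maps $\mathcal P(W')$ onto $\mathcal P(X_\Lambda)$. Then $\tors\Lambda$ is derived equivalent to $(W'\sqcup W,\leq^f_+)$.
\end{proposition}

\begin{proof}
In $\D(\CTam_n)$, consider
\[T=\bigoplus_{w\in W'}\Ind\Theta P_w\ \oplus\ \bigoplus_{w\in W}G\Theta P_w.\]
By Proposition~\ref{prop:G}, $\thick T=\mathcal P(X_\Lambda\cup X^+)$. This is equivalent to $\D(\tors\Lambda)$ by Lemma~\ref{lem:subposet} and Proposition~\ref{prop:tors}.

For $M,N\in\D(X)$, we have $\Hom^*(\Ind M,GN)=0$, since $GN$ vanishes on $X$. Each of
\[\Hom^*(\Ind M,\Ind N),\qquad\Hom^*(GM,GN),\qquad\Hom^*(GM,\Ind N)\]
is identified with $\Hom^*(M,N)$, the last one by means of the natural map $GN\to\Ind N$. By naturality these identifications respect composition. So $T$ has no self-extensions in non-zero degrees, and $\add T$ is the category of projective modules over $(W'\sqcup W,\leq^f_+)$. We conclude by the tilting theorem.
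\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:flipflop}]
Apply Proposition~\ref{prop:gluing} to the identity of $\D(X)$, and then Theorem~\ref{thm:Ladkani}.
\end{proof}

\section{The product decomposition}

\subsection{The Serre functor of the poset of forests}

\begin{proposition}\label{prop:serre}
For every $x\in X$, we have $\Se^2P_x\simeq\Se I_x\simeq P_{\rho x}[n-1]$ in $\D(X)$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:resolution}, $\Se I_x$ is the complex with terms $I_{x_U}$, for $\rt(x)\not\subseteq U$. By Lemma~\ref{lem:xU}(2), its value at $z$ has as basis the sets $U$ with $U_z\subseteq U$ and $\rt(x)\not\subseteq U$. The differential removes elements of $U\setminus U_z$, with signs. Note that $U_z\neq\Z/n$, because $z$ has a root.

Suppose that some $j\notin\rt(x)$ lies outside $U_z$. Then adding or removing $j$ preserves the basis, so the complex is the cone of an isomorphism and is acyclic.

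Otherwise $p_z(j+1)\geq p_x(j)+1$ for all $j$. By Lemma~\ref{lem:parents}, this happens exactly when $z\geq\rho x$. The basis then consists of all $U\supseteq U_z$ except $\Z/n$. Adding this last set would give an acyclic complex. So the cohomology is one-dimensional, lies in degree $1-n$, and is spanned by the boundary
\[\sum_{j\notin U_z}\pm\bigl((\Z/n)\setminus\{j\}\bigr).\]
For $\rho x\leq z\leq z'$, the structure map sends this vector at $z$ to the corresponding vector at $z'$. Hence the cohomology module is $P_{\rho x}$.
\end{proof}

\subsection{Splitting off a Tamari lattice}

We set
\[P=\bigoplus_{y\in Y_1}P_y,\qquad T=\bigoplus_{k=0}^{2n-2}\Se^kP,\qquad\B=\thick T\subseteq\D(X).\]
By Proposition~\ref{prop:serre}, $\B$ is generated by the $P_y$ for $y\in Y_1\cup\dots\cup Y_n$ and the $I_y$ for $y\in Y_1\cup\dots\cup Y_{n-1}$. We write $W=A_{2n-1}\times\Tam_{n-1}$.

\begin{lemma}\label{lem:B}
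There is a triangle equivalence $\Theta:\D(W)\to\B$ which, for $1\leq r\leq n$, maps $\thick(s_{(2r-1,t)}\mid t\in\Tam_{n-1})$ onto $\thick(s_y\mid y\in Y_r)$.
\end{lemma}

\begin{proof}
Elements of distinct sets $Y_r$ are incomparable. So Proposition~\ref{prop:serre} gives $\Hom^*(P,\Se^kP)=0$ for even $k\not\equiv0$ modulo $2n$. By Serre duality the same holds for odd $k\not\equiv1$. Thus, for $0\leq j,k\leq2n-2$,
\[\Hom^*(\Se^jP_y,\Se^kP_{y'})\simeq\begin{cases}\Hom(P_y,P_{y'})&\text{if }k=j,\\ D\Hom(P_{y'},P_y)&\text{if }k=j+1,\\0&\text{otherwise,}\end{cases}\]
in degree $0$ and naturally in $P_y,P_{y'}\in\add P$. These formulas determine all compositions in $\add T$.

Now consider $P'=\bigoplus_t s_1\boxtimes P_t$ in $\D(W)$. Since $Y_1\simeq\Tam_{n-1}$, we have $\add P'\simeq\add P$. Over the chain, $\Se^ks_1\simeq s_{k+1}[k]$ for $0\leq k\leq2n-2$, and $\Hom^*(s_j,s_k)=0$ unless $k\in\{j,j+1\}$. Hence the summands of $T'=\bigoplus_{k=0}^{2n-2}\Se^kP'$ satisfy the same formulas. Moreover $\thick(\Se^kP')$ is generated by the simples $s_{(k+1,t)}$, so $T'$ generates $\D(W)$. The tilting theorem gives an equivalence sending $\Se^kP'$ to $\Se^kP$. Taking $k=2r-2$ yields the last claim.
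\end{proof}

We now prove that $\B=\D(X)$. The main point is that $\B$ contains $I_y$ for $y\in Y_0=Y_n$. We first check this for a single element.

\begin{lemma}\label{lem:top}
Let $\hat y$ be the greatest element of $Y_0$. Then $I_{\hat y}\in\B$.
\end{lemma}

\begin{proof}
Let $B_r$ be the lower set $\{x\in X\mid r\in\rt(x)\}$. Let $\pi_r:B_r\to Y_r$ be the order-preserving map which changes the value at $r$ into $r+n-1$, periodically. For $y\in Y_r$, we have $x\leq y$ if and only if $x\in B_r$ and $\pi_r(x)\leq y$. So pulling back along $\pi_r$ and extending by zero is an exact functor which sends the indecomposable injective modules over $Y_r$ to the $I_y$. It follows that for $1\leq r\leq n-1$ and $K\subseteq Y_r$ convex, both $\kk_K$ and $\kk_{\pi_r^{-1}(K)}$ lie in $\B$.

The module $I_{\hat y}=\kk_{B_0}$ is filtered according to the value $x(0)$. The subquotients are the modules $\kk_{L_r}$, where
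\[L_r=\{x\in B_0\mid x(0)=r-1\},\qquad1\leq r\leq n.\]
As $L_n=Y_0$, we have $\kk_{L_n}\in\B$. For $r<n$, consider the convex set
\[K_r=\{y\in Y_r\mid y(n)=n+r-1,\ \text{and } y(i)<n\text{ for }r<i<n\}.\]
Let $x\in\pi_r^{-1}(K_r)$. If $x(r)\geq n$, then $x(r)\geq x(n)=n+r-1$, so $x\in K_r$. If $x(r)<n$, then $n$ is a root, so $x\in L_r$. Conversely, both $r$ and $n$ are roots of every element of $L_r$, which gives $L_r\subseteq\pi_r^{-1}(K_r)$. We obtain an exact sequence
\[0\to\kk_{K_r}\to\kk_{\pi_r^{-1}(K_r)}\to\kk_{L_r}\to0,\]
and so $\kk_{L_r}\in\B$.
\end{proof}

\begin{proposition}\label{prop:full}
We have $\B=\D(X)$. In particular, $X$ is derived equivalent to $A_{2n-1}\times\Tam_{n-1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:B}, $\B$ is generated by an exceptional sequence. Its inclusion therefore has a right adjoint $\mathsf R$ and a left adjoint $\mathsf L$, and its Serre functor satisfies $\Se_\B\simeq\mathsf R\Se$ and $\Se_\B^{-1}\simeq\mathsf L\Se^{-1}$ on $\B$, see \cite{BK}.

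Let $y\in Y_0$. Both $\Se^{-1}I_y\simeq P_y$ and $\Se I_y\simeq P_{\rho y}[n-1]$ lie in $\B$, so
\[\mathsf RI_y\simeq\Se_\B P_y,\qquad\mathsf LI_y\simeq\Se_\B^{-1}P_{\rho y}[n-1].\]
For the same reason, $\mathsf L$ is faithful on morphisms between the modules $I_y$ with $y\in Y_0$.

The objects $\Se^kP_{\rho y}$ lie in $\B$ for $0\leq k\leq2n-2$. Hence
\[\Se_\B^{2n-2}P_{\rho y}\simeq\Se^{2n-2}P_{\rho y}\simeq P_y[(n-1)^2].\]
Since $\Se_\B^{2n}\simeq[n(n-1)]$ by Corollary~\ref{cor:chainTam}, we get $\Se_\B^2P_y\simeq P_{\rho y}[n-1]$. Thus $\mathsf RI_y$ and $\mathsf LI_y$ are isomorphic, with endomorphism ring $\kk$. The composite of the adjunction maps
\[\eta_y:\mathsf RI_y\to I_y\to\mathsf LI_y\]
is therefore zero or invertible.

By Lemma~\ref{lem:top}, $\eta_{\hat y}$ is invertible. If $g:I_{\hat y}\to I_y$ is the projection, then $\eta_y\circ\mathsf Rg=\mathsf Lg\circ\eta_{\hat y}\neq0$. So $\eta_y$ is invertible. Then $\mathsf RI_y$ is a non-zero summand of the indecomposable object $I_y$, and $I_y\in\B$.

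We conclude with a standard argument (compare \cite{Bri}). We now know that $\B$ contains $\Se^kP$ for all $k\in\Z$, so $\Se\B=\B$. By Serre duality the left and right orthogonals of $\B$ coincide, and $\D(X)$ is the direct product of $\B$ and $\B^\perp$. Each $P_x$ lies in one of the two factors. Since $X$ is connected and $\B\neq0$, they all lie in $\B$.
\end{proof}

The next result contains Theorem~\ref{intro:product} as the case $J=\{1,\dots,n\}$.

\begin{theorem}\label{thm:product}
The poset $\tors\Lambda$ is derived equivalent to $E_\Lambda\times\Tam_{n-1}$, where
\[E_\Lambda=\bigl(\{0,1\}\times A_{2n-1}\bigr)\setminus\{(0,2r-1)\mid r\in J\}.\]
In particular, $\CTam_n$ is derived equivalent to $A_2\times A_{2n-1}\times\Tam_{n-1}$.
\end{theorem}

\begin{proof}
Let $W'\subseteq W$ be obtained by removing the elements $(2r-1,t)$ with $r\in J$. By Lemma~\ref{lem:B} and Proposition~\ref{prop:full}, $\Theta$ is an equivalence $\D(W)\to\D(X)$. It matches the thick subcategory generated by the simples outside $W'$ with the one generated by the simples outside $X_\Lambda$. By Lemma~\ref{lem:subposet}, it maps $\mathcal P(W')$ onto $\mathcal P(X_\Lambda)$. So Proposition~\ref{prop:gluing} applies, and the poset it produces is $E_\Lambda\times\Tam_{n-1}$.
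\end{proof}

\subsection{Application to the Calabi--Yau property}

In $E_n$, write $u_j=(1,j)$ for $1\leq j\leq2n-1$ and $v_i=(0,2i)$ for $1\leq i\leq n-1$. For these values of $j$ and $i$, we set
\[H_j=s_{u_j},\qquad N_i=\kk_{\{v_i,u_{2i}\}},\qquad H_0=P_{u_1}[1],\qquad N_0=\kk_{E_n}[1].\]
We extend this to all integers by $H_{j+2n}=H_j[-2]$ and $N_{i+n}=N_i[-2]$.

\begin{lemma}\label{lem:orbits}
For all $i\in\Z$, we have
\[\Se H_{2i}\simeq H_{2i+1}[1],\qquad\Se H_{2i-1}\simeq N_i[1],\qquad\Se N_i\simeq H_{2i+2}[2].\]
\end{lemma}

\begin{proof}
For $1\leq j\leq2n-2$, the module $H_j$ is resolved by $P_{u_{j+1}}\to P_{u_j}$. The kernel of the surjection $I_{u_{j+1}}\to I_{u_j}$ is $H_{j+1}$ if $j$ is even, and $N_{(j+1)/2}$ if $j$ is odd. We also have $\Se P_{u_1}=H_1$ and $\Se H_{2n-1}=\kk_{E_n}=N_n[1]$. This proves the first two formulas.

For the third, we use the following projective resolutions, where $1\leq i\leq n-2$:
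\begin{gather*}
0\to P_{u_{2i+2}}\to P_{v_{i+1}}\oplus P_{u_{2i+1}}\to P_{v_i}\to N_i\to0,\\
0\to P_{u_{2n-1}}\to P_{v_{n-1}}\to N_{n-1}\to0,\\
0\to P_{u_2}\to P_{v_1}\oplus P_{u_1}\to\kk_{E_n}\to0.
\end{gather*}
The corresponding complexes of injectives are exact except at their leftmost term. The kernels there are $H_{2i+2}$, $P_{u_1}=H_{2n}[1]$ and $H_2$ respectively.
\end{proof}

\begin{proposition}\label{prop:En}
On $\D(E_n)$ we have $\Se^{3n}\simeq[4n-4]$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:orbits} gives $\Se^3H_j\simeq H_{j+4}[4]$ and $\Se^3N_i\simeq N_{i+2}[4]$. So the functor $\Se^{3n}[4-4n]$ fixes all the $H_j$ and $N_i$. The simple $s_{v_i}$ is the cone of any non-zero element of the one-dimensional space $\Hom(H_{2i},N_i)$, so it is fixed too. Lemma~\ref{lem:criterion} now applies.
\end{proof}

\begin{theorem}\label{thm:CY}
We have $\Se^{6n}\simeq[(n-1)(3n+2)]$ on $\D(\ATam_n)$, and $\Se^{6n}\simeq[n(3n-1)]$ on $\D(\CTam_n)$.
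\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:criterion} to the products of Theorem~\ref{thm:product}. The shifts are $2(4n-4)+3(n-1)(n-2)$ and $2n+3n(n-1)$ respectively.
\end{proof}

\begin{remark}\label{rem:cambrian}
The Calabi--Yau dimension of $\ATam_n$, as a rational number, is $\frac{(n-1)(3n+2)}{6n}$. That of a Cambrian lattice of type $D_n$ is $\frac{n(n-1)}{2n-1}$ by \cite{Kle}. These agree only for $n=2$. So for $n\geq3$, no sequence of flip-flops joins the two posets.
\end{remark}

\subsection{Application to Coxeter polynomials}

The Coxeter matrix of a poset $Z$ describes the action of $-\Se$ on $K(Z)=K_0(\D(Z))\otimes\Q$. For a Weight $\mathbf w=(d_1,\dots,d_m;d)$ and $k\geq1$, set
\[\chi_k(\mathbf w)=\prod_{i\,:\,d\mid kd_i}\Bigl(1-\frac d{d_i}\Bigr).\]
The Milnor--Orlik formula \cite{MO}, recalled in \cite[\S1]{Cha}, gives $(-1)^m\chi_k(\mathbf w)$ for the trace of the $k$-th power of the monodromy.

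\begin{definition}
We say that $Z$ \emph{has Weight} $\mathbf w$ if the endomorphism $h=(-1)^m\Se$ of $K(Z)$ satisfies $\tr h^k=(-1)^m\chi_k(\mathbf w)$ for all $k\geq1$. Equivalently, $h$ has the characteristic polynomial given by the Milnor--Orlik formula.
\end{definition}

This is the Coxeter criterion of \cite{Cha}, with the sign made explicit. Weights are multiplied by rescaling to a common total degree and concatenating. Both sides of the criterion are multiplicative, and $\chi_k$ does not vanish when all $d_i<d$. So if the criterion holds for two of $Z$, $Z'$ and $Z\times Z'$, it holds for the third. The chain $A_m$ has Weight $(1;m+1)$.

\begin{lemma}\label{lem:weightE}
The poset $E_n$ has Weight $(2,n;3n)$.
\end{lemma}

\begin{proof}
For $i\in\Z/n$, consider the classes $\alpha_i=[H_{2i}]$, $\beta_i=-[H_{2i+1}]$ and $\gamma_i=[N_{i+1}]$. By Lemma~\ref{lem:orbits}, $\Se$ permutes them by $\alpha_i\mapsto\beta_i\maps to\gamma_i\mapsto\alpha_{i+2}$. They span $K(E_n)$, which has dimension $3n-2$. So the only relations among them are the evident ones, $\sum\alpha_i=\sum\beta_i=\sum\gamma_i$. On the space of relations, $\Se$ has characteristic polynomial $t^2+t+1$. Hence $\tr\Se^k$ equals $1$ if $3\nmid k$, equals $3n-2$ if $3n\mid2k$, and equals $-2$ otherwise. This is $\chi_k(2,n;3n)$.
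\end{proof}

To treat $X$ we use an exterior power, as suggested by \cite{DJL}. Let $(e_j)_{j\in\Z/2n}$ be the standard basis of $\Q^{2n}$. Let $\mathsf V$ be the hyperplane of vectors with sum zero, and let $c$ be the automorphism of $\mathsf V$ induced by $e_j\mapsto e_{j+1}$.

\begin{proposition}\label{prop:wedge}
The linear map $\varphi:K(X)\to\bigwedge^n\mathsf V$ defined by
\[\varphi[P_x]=\bigwedge_{i=1}^n(e_{2i}-e_{2x(i)+1})\]
is an isomorphism, and it identifies $(-1)^n\Se$ with $\bigwedge^nc$.
\end{proposition}

\begin{proof}
Fix $x\in X$ and $U\subseteq\Z/n$. Put $\omega_i^U=e_{2i}-e_{2i+1}$ for $i\notin U$, and $\omega_i^U=e_{2i}-e_{2x(i)+2}$ for $i\in U$. From the definition of $x_U$ we get $x_U(i)=i$ for $i\notin U$, and $x_U(i)=x_U(x(i)+1)$ for $i\in U$.

If $\rt(x)\not\subseteq U$, then $x_U$ is finite, so the map $i\mapsto x(i)+1$ on $\Z/n$ has no cycle inside $U$. A unitriangular change of factors then gives $\varphi[P_{x_U}]=\bigwedge_i\omega_i^U$. If $\rt(x)\subseteq U$, then $\sum_{r\in\rt(x)}\omega_r^U=0$, so $\bigwedge_i\omega_i^U=0$. Corollary~\ref{cor:resolution} now yields
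\[\varphi[I_x]=\sum_U(-1)^{|U|}\bigwedge_i\omega_i^U=\bigwedge_i(e_{2x(i)+2}-e_{2i+1})=(-1)^n\bigl(\textstyle\bigwedge^nc\bigr)\varphi[P_x].\]

By Proposition~\ref{prop:full}, $|X|=\frac{2n-1}n\binom{2n-2}{n-1}=\binom{2n-1}n$. So it remains to prove that $\varphi$ is injective. The vectors $f_j=e_j-e_{j+1}$ span $\mathsf V$, subject only to $\sum f_j=0$. The $i$-th factor of $\varphi[P_x]$ is $f_{2i}+f_{2i+1}+\dots+f_{2x(i)}$. Subtracting from it the factors indexed by the $j$ with parent $i$, we get
\[\varphi[P_x]=\bigwedge_{i=1}^n\Bigl(f_{2i}+\sum_{p_x(j)=i}f_{2j-1}\Bigr).\]
For $z\in X$ and $1\leq j\leq n$, let $\lambda_{z,j}$ be the linear form on $\mathsf V$ which takes the coefficient of $f_{2j}$ minus that of $f_{2z(j)+1}$. The pairing of $\bigwedge_j\lambda_{z,j}$ with $\varphi[P_x]$ is $\det(1-\psi)$, where $\psi$ is the matrix of the partially defined map $j\mapsto j'=p_x(z(j)+1)$ on $\Z/n$. This determinant is $0$ if the map has a cycle, and $1$ otherwise.

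If $x\leq z$ and $j'$ is defined, then $j'$ is an ancestor of $j$ for $z$, by \eqref{eq:next}. So every orbit terminates, and there is no cycle. If $x(j)>z(j)$ for some $j$, then $j'$ is defined and lies in $[j,z(j)]$. Thus $x(j')>z(j)\geq z(j')$, and the orbit of $j$ never terminates. The pairing is therefore $1$ if $x\leq z$ and $0$ otherwise. This matrix is invertible, so $\varphi$ is injective.
\end{proof}

The next theorem, together with Theorem~\ref{thm:CY}, proves Theorem~\ref{intro:CY}.

\begin{theorem}
The poset $\ATam_n$ has Weight $(2,n;3n)\times(2,3,\dots,n-1;2n)$, and $\CTam_n$ has Weight $(1;3)\times(1,2,\dots,n;2n)$.
\end{theorem}

\begin{proof}
Let $k\geq1$, $g=\gcd(k,2n)$ and $q=\lfloor g/2\rfloor$. On $\mathsf V$ we have
\[\det(1-tc^k)=\frac{(1-t^{2n/g})^g}{1-t}.\]
The coefficient of $t^n$ on the left is $(-1)^n\tr\bigwedge^nc^k$. On the right it is
\[\sum_{j=0}^q(-1)^j\binom gj=(-1)^q\binom{g-1}q=\prod_{j=1}^q\Bigl(1-\frac gj\Bigr)=\chi_k(1,2,\dots,n;2n).\]
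By Proposition~\ref{prop:wedge}, $X$ has Weight $(1,2,\dots,n;2n)$. By Proposition~\ref{prop:full}, we may cancel the Weight $(1;2n)$ of $A_{2n-1}$ and the Weight $(n;2n)$ of a point. So $\Tam_{n-1}$ has Weight $(2,\dots,n-1;2n)$. The result follows from Theorem~\ref{thm:product} and Lemma~\ref{lem:weightE}.
\end{proof}

\end{document}
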